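\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zl}{\mathbf{Z}_{\ell}}
\newcommand{\Qlb}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\Af}{\mathbf{A}^{\infty}}
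\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Sa}{S_{\mathrm{avoid}}}
\newcommand{\Sbad}{S_{\mathrm{bad}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\vb}{\bar{v}}

\begin{document}

\title[Local-global compatibility via a ramified twist]{Local-global compatibility at $p\neq\ell$ for torsion classes via a ramified twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hevesi's theorem that Scholze's automorphic group determinants satisfy semisimple local-global compatibility at $p\neq\ell$. We twist by a character that is wildly ramified at the conjugate place, after which one element of inertia splits the $2n$-dimensional determinant coming from $U(n,n)$. Apart from the theorem of Helm--Moss, which is needed to state the result, the local input is classical representation theory in characteristic $0$.
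\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be an imaginary CM field, $n\geq 1$ an integer and $\ell$ a prime. Harris--Lan--Taylor--Thorne \cite{HLTT16} and Scholze \cite{Sch15} attach an $\ell$-adic representation of $G_F$ to every regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\mathbf{A}_F)$. By a theorem of Varma \cite{Var24}, its restriction to the Weil group $W_v$ at any $v\nmid\ell$ has the same semisimplification as the Tate-normalised Langlands parameter of $\pi_v$. The method of Calegari--Geraghty \cite{CG18} calls for statements of this kind for torsion classes in the cohomology of the locally symmetric spaces $X_K$ of $\GL_n/F$. We recall the formulation given by Hevesi \cite{Hev26}.

For $v\nmid\ell$, write $\mathfrak{Z}_v$ for the centre of the category of smooth $\Zl[\GL_n(F_v)]$-modules. Helm--Moss \cite{HM18} interpolate the semisimple local Langlands correspondence by an $n$-dimensional determinant, in the sense of \cite{Che14},
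\[
\cD_v:W_v\to\mathfrak{Z}_v .
\]
Fix finite sets $\Sa\subset\Sbad$ of finite places of $F$ containing the $\ell$-adic ones, and a neat compact open subgroup $K=\prod_vK_v$ of $\GL_n(\mathbf{A}_F^\infty)$ with $K_v=\GL_n(\cO_{F_v})$ for $v\notin\Sbad$. Let $\mathbf{T}_K$ be the tensor product, over $v\notin\Sa$, of the centres of the Hecke algebras $\Zl[K_v\backslash\GL_n(F_v)/K_v]$. It receives a map from each of these $\mathfrak{Z}_v$. For $m\geq1$, let $\mathbf{T}$ be any one of the following finite rings:
\begin{itemize}
\item the image of $\bigotimes_{v\notin\Sa}\mathfrak{Z}_v$ in $\End(H^*(X_K,\mathbf{Z}/\ell^m))$;
\item the image of $\mathbf{T}_K$ in the endomorphism ring, in the derived category, of $R\Gamma(X_K,\mathbf{Z}/\ell^m)$ or of $R\Gamma_c(X_K,\mathbf{Z}/\ell^m)$;
\item the quotient of $\mathbf{T}_K$ by the annihilator of the morphism $R\Gamma_c\to R\Gamma$.
\end{itemize}

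\begin{Conj}\label{conj}
There are an ideal $I\subset\mathbf{T}$ with $I^N=0$, where $N$ depends only on $n$ and $[F:\Q]$, and a continuous $n$-dimensional determinant $D:G_{F,\Sbad}\to\mathbf{T}/I$ such that
\begin{equation}\label{lgc}
D|_{W_v}=\cD_v\qquad\text{for every }v\notin\Sa .
\end{equation}
\end{Conj}

The following cases are known, all under hypotheses on $F$ and the sets of places like those of Theorem~\ref{main} below.
\begin{itemize}
\item Scholze \cite{Sch15} constructs $D$ and proves \eqref{lgc} outside $\Sbad$. Newton--Thorne \cite{NT16} refine his construction to derived Hecke algebras.
\item After localisation at a non-Eisenstein maximal ideal, \cite{ACC23}, Theorem 3.1.1 treats levels of Iwahori type, and \cite{MT23}, Theorem 7.7 levels of parahoric type.
\item Hevesi \cite{Hev26} removes the restrictions on both the maximal ideal and the level.
\end{itemize}
For the different problem of compatibility at $p=\ell$, see \cite{AHTW26}.

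\subsection{Results of this paper}
We give a simpler proof of the main result of \cite{Hev26}. As there, a place $v\nmid\ell$ of $F$ is called \emph{nice} if its residue characteristic splits in some imaginary quadratic subfield of $F$.

\begin{Th}[\cite{Hev26}, Theorems 1.6 and 4.1]\label{main}
Conjecture~\ref{conj} is true under the following hypotheses.
\begin{enumerate}
\item $F$ contains an imaginary quadratic field.
\item $\Sa$ is stable under complex conjugation. If $v\notin\Sa$ is not nice, its residue characteristic is unramified in $F$ and lies below no place of $\Sa$.
\item Every place of $\Sbad\setminus\Sa$ is nice.
\end{enumerate}
\end{Th}

\begin{Rem}\label{rem-unr}
The set $\Sbad$ need not be stable under conjugation. Taking it as small as possible, we see that $D$ is unramified at every $v\notin\Sa$ with $K_v=\GL_n(\cO_{F_v})$, whatever the level at $v^c$. This is the first assertion of \cite{Hev26}, Theorem 4.1. It is not a formal consequence of \eqref{lgc}: the determinant of an irreducible representation with non-trivial unipotent ramification at $v$ is ramified at $v$, although its restriction to $W_v$ is unramified. We therefore prove it by a separate argument, which is the only purpose of Lemma~\ref{key}(ii), Lemma~\ref{segments} and the operator $\sU$ of \S\ref{sec-unitary}.
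\end{Rem}

The proof has three steps. We describe them ignoring nilpotent ideals, and write $D^\perp$ for the conjugate dual of $D$ twisted by $\epsilon^{1-2n}$, where $\epsilon$ is the cyclotomic character.
\begin{enumerate}
\item At a nice place, the Bernstein centre of $\GL_{2n}(F_v)$ acts on cusp forms for $U(n,n)$. Through the Siegel boundary stratum it also acts on the interior cohomology of $X_K$. Scholze's congruences then give, for interior cohomology,
\begin{equation}\label{product}
D|_{W_v}\cdot D^\perp|_{W_v}=\cD_v\cdot\cD_{v^c}^\perp .
\end{equation}
The problem is to match the factors.
\item All four factors are trivial on some open subgroup $I'$ of inertia. We twist the cohomology by a character that is trivial at $v$ and very ramified at $v^c$. This leaves the first factor on each side of \eqref{product} unchanged. In the second factors, some $\tau\in I'$ now acts as a scalar $\zeta\neq1$ of $p$-power order. Put
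\[
e=\frac{\tau-\zeta}{1-\zeta}.
\]
Evaluating the twisted identity at $ex+1-e$ gives $D(x)=\cD_v(x)$ for all $x$ in the group ring of $W_v$.
\item An induction on $n$ takes care of the Borel--Serre boundary of $X_K$.
\end{enumerate}

\subsection{Relation to earlier proofs}
The route through $U(n,n)$, interior cohomology and induction on $n$ is that of \cite{Sch15} and \cite{Hev26}. The idea of carrying the Bernstein centre of $\GL_{2n}(F_v)$ through the congruences, and only then separating the two factors, is due to Varma \cite{Var24} in characteristic $0$. She also bounds monodromy by conditions on ranks. Character twists are used to separate the factors in all the works cited above. For $K_{v^c}$ of Iwahori type, the unramifiedness statement of Remark~\ref{rem-unr} appears in \cite{ACC23}, \S3. Highly ramified twists are a classical device in the theory of local constants \cite{Del73}. Our contribution is their use in step (ii), together with Lemma~\ref{key}.

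In \cite{Hev26} the twist is unramified at $v$ and $v^c$, and the splitting is carried out on each cusp form. This requires the Bernstein centre of the Levi subgroup to act on Jacquet modules, and its support on the cohomology of $X_K$ to be known in advance. Hevesi therefore first proves compatibility with the mod $\ell$ correspondence of Vign\'eras, by a separate twisting argument and a separate induction over the boundary. His tools include the integral Bernstein decomposition, and second adjointness and the geometric lemma over $\Zl$.

Step (ii) makes this first stage and these tools unnecessary. We never localise at a maximal ideal, form a residual representation or apply Hensel's lemma. The deep results that we quote are Theorems~\ref{HM}, \ref{selfdual}, \ref{congruences} and \ref{scholze}, all of which are also inputs to \cite{Hev26}. No result of \cite{Hev26} is used.

\section*{Notation and Conventions}

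From now on $F$, $\Sa$ and $\Sbad$ satisfy the hypotheses of Theorem~\ref{main}. We put $\Lambda=\mathbf{Z}/\ell^m$. The cohomology of a space has coefficients in $\Lambda$, and $H^*_!$ is the image of $H_c^*\to H^*$. An integer is \emph{bounded} if it is bounded in terms of $n$ and $[F:\Q]$. We fix an isomorphism $\Qlb\cong\mathbf{C}$.

Let $F^+$ be the maximal totally real subfield of $F$, let $\Af$ be its ring of finite adeles, and let $c\in G_{F^+}$ be a complex conjugation. A subscript or superscript $\ell$ on an adelic group denotes its part at or away from $\ell$. The place of $F^+$ below $v$ is $\vb$. We view the inertia and Weil groups $I_v\subset W_v$ inside $G_F$, in such a way that $W_{v^c}=cW_vc$ when $v\neq v^c$. The Artin map sends uniformisers to geometric Frobenius elements, and we use it to identify characters.

Let $\cV$ be the set of nice places outside $\Sa$. Conjugation acts on $\cV$ without fixed points, and $\cV$ contains almost all places of degree one. By Chebotarev's theorem, the conjugates of the $W_v$, for $v$ in any cofinite subset of $\cV$, have dense union in $G_F$. We refer to this fact as \emph{density}.

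For an irreducible smooth representation $\pi$ of $\GL_n$ over a $p$-adic field, $\rec^T(\pi)$ is the Weil--Deligne representation $\rec(\pi\otimes|\det|^{(1-n)/2})$ of \cite{HT01}. Parabolic induction $\Ind$ and the Jacquet functor $J$ are unnormalised, while $\times$ denotes normalised induction.

\section{Determinants and representations of $p$-adic groups}

In this section we prove the splitting lemma behind step (ii), and then collect the facts that we need about $\GL_n$ of a $p$-adic field.

\subsection{Reminder on determinants}\label{sec-det}
Let $\Gamma$ be a group and $A$ a commutative ring. An $n$-dimensional determinant $D:\Gamma\to A$ is a family of unital multiplicative maps $D:B[\Gamma]\to B$, homogeneous of degree $n$ and functorial in the commutative $A$-algebra $B$. By the \emph{coefficients} of $D$ we mean those of the polynomials $D(1+tg)$ for $g\in\Gamma$. We use the following facts from \cite{Che14}.
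\begin{itemize}
\item The coefficients are class functions of $g$ and determine $D$. Moreover, $D$ descends to any subring containing them (Lemma 1.12, Corollary 1.14).
\item Among $\Zl$-algebras there is one, $R_n(\Gamma)$, carrying a universal $n$-dimensional determinant (Proposition 1.6). By the previous point it is generated by the coefficients.
\item A continuous determinant of a profinite group with values in a finite ring factors through a finite quotient (Lemma 2.33).
\end{itemize}
The product of determinants corresponds to the direct sum of representations. Precomposing with $g\mapsto\chi(g)g$ gives the twist $D\otimes\chi$ by a character, and precomposing with $g\mapsto g^{-1}$ gives the dual $D^\vee$. Precomposing with $g\mapsto\epsilon(g)^{1-2n}\,cg^{-1}c$ gives the operation $D\mapsto D^\perp$. It takes determinants of $G_F$ to determinants of $G_F$ and, for nice $v$, determinants of $W_{v^c}$ to determinants of $W_v$.

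\begin{Def}\label{def-rank}
Let $D:\Gamma\to A$ be a determinant.
\begin{enumerate}
\item An element $\tau\in\Gamma$ \emph{acts as} $\zeta\in A$ in $D$ if $D$ factors through the quotient of $A[\Gamma]$ by the two-sided ideal generated by $\tau-\zeta$.
\item For a subgroup $I\subset\Gamma$, we say that $D$ has \emph{rank $\leq r$ on $I$} if $D(1+ty)$ has degree $\leq r$ in $t$, for every $B$ and every $y$ in the left ideal $\sum_{\sigma\in I}B[\Gamma](\sigma-1)$.
\end{enumerate}
\end{Def}

If $\tau$ acts as $1$ in $D$, it acts as $\chi(\tau)$ in $D\otimes\chi$. If $\rho$ is a representation over a field and $\rho^I$ has codimension $\leq r$, then $\det\rho$ has rank $\leq r$ on $I$, because each $y$ kills $\rho^I$. It suffices to test (ii) on elements $y=\sum_jt_jg_j(\sigma_j-1)$ with indeterminates $t_j$, so it amounts to the vanishing of certain elements of $A$. Hence it is preserved by any map $A\to A'$, and can be checked after embedding $A$ in a product of rings.

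By \cite{Che14}, Lemmas 1.18 and 1.19, $D$ has rank $0$ on $I$ if and only if it factors through the quotient of $\Gamma$ by the normal closure of $I$. For $I_v\subset G_F$, this is what it means for $D$ to be unramified at $v$.

\subsection{The key lemma}

\begin{Lemma}\label{key}
Let $I\subset W\subset\Gamma$ be groups. Let $D_1,D_2:\Gamma\to A$ and $E_1,E_2:W\to A$ be $n$-dimensional determinants with $(D_1D_2)|_W=E_1E_2$. Suppose that some $\tau\in I$ acts as $1$ in $D_1$ and $E_1$, and as $\zeta$ in $D_2$ and $E_2$, where $1-\zeta\in A^\times$.
\begin{enumerate}
\item We have $D_1|_W=E_1$.
\item If $D_1D_2$ has rank $\leq n$ on $I$, then $D_1$ has rank $0$ on $I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $e=(\tau-\zeta)/(1-\zeta)\in A[I]$. We may replace $e$ by $1$ in the argument of $D_1$ or $E_1$, and by $0$ in the argument of $D_2$ or $E_2$. So for $x\in B[W]$,
\[
D_1(x)=(D_1D_2)(ex+1-e)=(E_1E_2)(ex+1-e)=E_1(x).
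\]
For (ii), let $y$ lie in the left ideal of Definition~\ref{def-rank}(ii). As $1-e=(1-\tau)/(1-\zeta)$, so does $y'=ey+1-e$. Therefore
\[
(D_1D_2)(1+ty')=D_1(1+ty)\,(1+t)^n
\]
has degree $\leq n$. Since $(1+t)^n$ is monic of degree $n$, the polynomial $D_1(1+ty)$ is constant.
\end{proof}

\subsection{The local Langlands correspondence in families}
Let $L/\Q_p$ be a finite extension, with $p\neq\ell$. Irreducible representations are smooth and have coefficients in $\Qlb$.

\begin{Th}[\cite{HM18}, Corollary 7.7; \cite{DHKM24}, Corollary 8.4]\label{HM}
There is an $n$-dimensional determinant $\cD$ of $W_L$, with values in the centre of the category of smooth $\Zl[\GL_n(L)]$-modules, whose specialisation at each irreducible $\pi$ is the determinant of the representation of $W_L$ underlying $\rec^T(\pi)$.
\end{Th}

In the references the centre is identified with the ring of invariant functions on the space of $\ell$-adic parameters, and $\cD$ is the determinant of the universal parameter. It is the determinant classified by the map $\Phi_{L,n}$ of \cite{Hev26}. Through $\cD$, the ring $R_n=R_n(W_L)$ acts functorially on smooth $\Zl[\GL_n(L)]$-modules. We also write $\cD$ for the universal determinant over $R_n$ and for its images.

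Let $\Psi$ be the antidiagonal $n\times n$ matrix with entries $1$, and put $\theta(g)=\Psi\,{}^tg^{-1}\Psi$. Let $\cO\subset\Qlb$ be a finite $\Zl$-algebra.

\begin{Lemma}\label{local}
Let $\pi$ be a smooth $\cO[\GL_n(L)]$-module.
\begin{enumerate}
\item For $K$ compact open, $R_n$ acts on $\pi^K$ through a map, independent of $\pi$, to the centre $Z$ of $\Zl[K\backslash\GL_n(L)/K]$. Over $Z$, the determinant $\cD$ factors through $W_L/I'$ for an open subgroup $I'$ of $I_L$. If $K=\GL_n(\cO_L)$, one can take $I'=I_L$.
\item For $\chi:W_L\to\cO^\times$ of finite order, the coefficients of $\cD$ act on $\pi\otimes(\chi\circ\det)$ as those of $\cD\otimes\chi$ act on $\pi$.
\item The coefficients of $\cD$ act on $\pi\circ\theta$ as those of $\cD^\vee\otimes\epsilon^{1-n}$ act on $\pi$.
\item Let $Q$ be the block upper triangular subgroup with Levi factor $M=\prod_{i=1}^k\GL_{n_i}(L)$, and let $z\mapsto z_M$ be the map $R_n\to\bigotimes_iR_{n_i}$ classifying
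\begin{equation}\label{levi}
\prod_{i=1}^k\cD_i\otimes\epsilon^{-(n_{i+1}+\dots+n_k)} .
\end{equation}
For any smooth $\cO[M]$-module $\sigma$ and $f\in\Ind_Q^{\GL_n(L)}\sigma$, we have $(zf)(g)=z_M(f(g))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $H$ be $\GL_n(L)$ or $M$. A non-zero element of $C_c^\infty(H)$ acts non-trivially on some irreducible representation (\cite{BZ76}, \S2). Hence, for $K\subset H$ compact open,
\begin{equation}\label{separation}
\text{the maps from $\cO[H/K]$ to irreducible representations have no common kernel.}
\end{equation}

(i) The functor $\pi\mapsto\pi^K$ is represented by $\Zl[\GL_n(L)/K]$, which gives the map to $Z$. By \eqref{separation}, $Z$ embeds in a product of copies of $\Qlb$, indexed by the irreducible representations with a $K$-fixed vector. These lie in finitely many inertial classes \cite{BD84}, so one open subgroup of $I_L$ acts trivially in all their parameters. For $K=\GL_n(\cO_L)$ the parameters are unramified.

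(ii)--(iv) Each claim is an equality of two natural endomorphisms of a functor, namely the forgetful functor or $\Ind$. These functors are exact and commute with direct sums, so we may assume that $\pi$, respectively $\sigma$, is $\cO[H/K]$. By \eqref{separation} we may then assume that it is irreducible over $\Qlb$. Now (ii) and (iii) are the compatibility of $\rec$ with twists and duals, since $\pi\circ\theta\cong\pi^\vee$. In (iv), $z$ acts on $\Ind\sigma$ by a scalar (\cite{BD84}, \S2), which can be computed on any irreducible subquotient. The Weil group representation attached to such a subquotient depends only on its supercuspidal support, and has determinant \eqref{levi}.
\end{proof}

\subsection{A bound on ramification}

\begin{Lemma}\label{segments}
Let $\pi$ be an irreducible representation of $\GL_{2n}(L)$ with $\rec^T(\pi)=(r,N)$, and let $P$ be the standard parabolic subgroup of type $(n,n)$. If $J_P(\pi)$ has a non-zero vector fixed by $1\times\GL_n(\cO_L)$, then $\dim(\ker N)^{I_L}\geq n$.
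\end{Lemma}

\begin{proof}
Write $\pi$ as a subquotient of $\delta_1\times\dots\times\delta_k$, with $\delta_i$ essentially square-integrable and $\rec(\pi)=\bigoplus_i\rec(\delta_i)$. By \cite{BZ77}, Lemma 2.12 and \cite{Zel80}, \S9, the Jacquet module of this product is filtered by unramified twists of representations
\[
(\delta_1'\times\dots\times\delta_k')\otimes(\delta_1''\times\dots\times\delta_k''),
\]
where $\delta_i'$ and $\delta_i''$ are the essentially square-integrable representations obtained by cutting the segment of $\delta_i$ into two possibly empty parts. By exactness, one of the representations $\delta_1''\times\dots\times\delta_k''$ of $\GL_n(L)$ has a spherical vector. Then each $\delta_i''$ has one, so it is either empty or an unramified character of $L^\times$. The second case occurs for exactly $n$ indices $i$. For these, $\delta_i$ is an unramified twist of a Steinberg representation, and contributes a line to $(\ker N)^{I_L}$.
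\end{proof}

\section{The cohomology of locally symmetric spaces}

This section describes the action of the Bernstein centre on boundary cohomology and recalls the global theorems that we use. Its outcome is Proposition~\ref{unitary}, which is step (i).

\subsection{The general theory}
\subsubsection{The abstract Hecke algebra}
Put $G=\operatorname{Res}_{F/F^+}\GL_n$ and
\[
\TT=\TT_n=\bigotimes_{v\notin\Sa}R_n(W_v).
\]
A $\TT$-algebra is thus a $\Zl$-algebra with an $n$-dimensional determinant $\cD_v$ of $W_v$ for each $v\notin\Sa$. By Theorem~\ref{HM}, $\TT$ acts functorially on smooth $\Zl[G(\Af)]$-modules. By Lemma~\ref{local}(i), it acts on their $K$-invariants through $\mathbf{T}_K$.

\subsubsection{Cochains}
For a connected linear algebraic group $H$ over $F^+$, let $X^H$ be the symmetric space attached to $\operatorname{Res}_{F^+/\Q}H$ in \cite{BS73}. For a neat compact open subgroup $K\subset H(\Af)$, put
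\[
X^H_K=H(F^+)\backslash\bigl(X^H\times H(\Af)/K\bigr).
\]
This is a manifold whose cohomology groups are finite. We drop the superscript when $H=G$. Using singular cochains with compact support, put
\[
C_H=\varinjlim_KC_c^\bullet(X_K^H,\Lambda).
\]
Its elements are $H(F^+)$-invariant functions $f(s,h)$ of a singular simplex $s$ of $X^H$ and of $h\in H(\Af)$. Right translation makes $C_H$ a complex of smooth $H(\Af)$-modules, and $C_H^K=C_c^\bullet(X_K^H,\Lambda)$, with the usual action of Hecke correspondences.

For a closed normal subgroup $K'\subset K$ there is a Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
H^i\bigl(K/K',H^j(C_H^{K'})\bigr)\Longrightarrow H_c^{i+j}(X_K^H).
\end{equation}
Indeed, if $K'$ is open, then $K/K'$ permutes the simplices of $X^H_{K'}$ freely, so the terms of $C_H^{K'}$ are acyclic. The general case is a direct limit. The spectral sequence is functorial for endomorphisms of $C_H^{K'}$ commuting with $K/K'$. In particular, for $H=G$ it is $\TT$-linear, even if $K'$ and $K$ differ outside $\Sa$. All this applies equally to cochains with arbitrary support, and to the strata introduced next.

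\subsubsection{Boundary strata}
Let $H$ be reductive. The Borel--Serre boundary $\partial X_K^H$ is compact, and is stratified by the spaces
\[
Y_K^Q=Q(F^+)\backslash\bigl(X^Q\times H(\Af)/K\bigr),
\]
where $Q=MN$ runs over the proper standard parabolic subgroups. The strata of the maximal $Q$ are open, and Hecke correspondences respect the stratification (\cite{BS73}; see also \cite{NT16}, \S3). Write $\Ind$ for induction from $Q(\Af)$ to $H(\Af)$. Sending a cochain $f$ to the function $h\mapsto\bigl((s,q)\mapsto f(s,qh)\bigr)$ gives a Hecke equivariant identification
\begin{equation}\label{stratum}
C_c^\bullet(Y_K^Q,\Lambda)=(\Ind C_Q)^K .
\end{equation}
The projections from the locally symmetric spaces of $Q$ to those of $M$ are fibre bundles whose fibres are compact nilmanifolds. Pullback therefore embeds $C_M$ in $C_Q$, equivariantly for $Q(\Af)$, with $N(\Af)$ acting trivially on $C_M$.

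\subsection{The Borel--Serre boundary for $\GL_n$}
For a non-zero ideal $\fn\subset\cO_F$ divisible by $\ell^4$, let $K(\fn)\subset\GL_n(\widehat{\cO}_F)$ be the principal congruence subgroup, which is neat. For $H\subset G$ put $K_H(\fn)=K(\fn)\cap H(\Af)$. Let $Q=MN\subset G$ be a proper standard parabolic subgroup of type $(n_1,\dots,n_k)$. Formula \eqref{levi} defines a map $\TT\to\TT_M=\bigotimes_i\TT_{n_i}$.

\begin{Lemma}\label{boundary}
Let $K=K(\fn)$. There is a $\TT$-linear spectral sequence
\[
H^i(K_\ell,V^j)\Longrightarrow H_c^{i+j}(Y_K^Q),
\]
where $V^j$ is a smooth $\TT[K_\ell]$-module which, as a $\TT$-module, is a direct sum of copies of $\varinjlim_aH_c^j(X^M_{K_M(\fn\ell^a)})$. Here $\TT$ acts on the limit through $\TT_M$.
\end{Lemma}

\begin{proof}
By \eqref{HS} and \eqref{stratum} we can take $V^j=H^j((\Ind C_Q)^{K^\ell})$. We have $G(\Af)=Q(\Af)\GL_n(\widehat{\cO}_F)$, and $K^\ell$ is normal in $\GL_n(\widehat{\cO}_F)$. So, functorially in $\sigma$, the module $(\Ind\sigma)^{K^\ell}$ consists of the locally constant functions from the profinite set $Q(\Af)\backslash G(\Af)/K^\ell$ to $\sigma^{K_Q(\fn)^\ell}$. It is thus a direct sum of copies of $\sigma^{K_Q(\fn)^\ell}$. The inclusion $\Ind C_M\subset\Ind C_Q$ is $\TT$-linear, and $\TT$ acts on $\Ind C_M$ through $\TT_M$ by Lemma~\ref{local}(iv). It remains to check that
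\[
C_M^{K_M(\fn)^\ell}\longrightarrow C_Q^{K_Q(\fn)^\ell}
\]
is a quasi-isomorphism.

This is the familiar vanishing of the completed cohomology of a unipotent group. Fix $K_M=K_M(\fn\ell^a)$ and consider the bundles $X^Q_{K_MK_N(\fn\ell^b)}\to X^M_{K_M}$ as $b\to\infty$. The fibre over a point $[x,g]$ is a classifying space for $\Gamma_b=N(F^+)\cap gK_N(\fn\ell^b)g^{-1}$. By the Leray spectral sequence it suffices to show that $\varinjlim_bH^j(\Gamma_b,\Lambda)=0$ for $j>0$. If $N$ is a vector group, the lattices $\Gamma_b$ are cofinal with the $\ell^b\Gamma_0$, and this holds because $\ell^m\Lambda=0$. The case of a general unipotent group follows by induction on the dimension, using the Hochschild--Serre spectral sequence for a central vector subgroup. (By strong approximation, the images of the $\Gamma_b$ in the quotient again form a tower of congruence subgroups shrinking only at $\ell$.)
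\end{proof}

\subsection{The quasi-split unitary group}\label{sec-unitary}
For the rest of the section let $n\geq2$. Let $\tG$ be the group over $\cO_{F^+}$ of those $g\in\operatorname{Res}_{\cO_F/\cO_{F^+}}\GL_{2n}$ that preserve the skew-hermitian form with matrix $\left(\begin{smallmatrix}0&\Psi\\-\Psi&0\end{smallmatrix}\right)$. We write $\tX$ for $X^{\tG}$. Let $P=GU$ be the block upper triangular Siegel parabolic, with $G$ embedded by $g\mapsto\diag(\theta(g^c),g)$. A place $v\in\cV$ gives an isomorphism $\iota_v:\tG(F^+_{\vb})\cong\GL_{2n}(F_v)$. It takes $P$ to the standard parabolic of type $(n,n)$, and $(g_v,g_{v^c})\in G(F^+_{\vb})$ to $\diag(\theta(g_{v^c}^c),g_v)$.

Through the $\iota_v$ and Theorem~\ref{HM}, the ring $\widetilde{\TT}=\bigotimes_{v\in\cV}R_{2n}(W_v)$ acts on smooth $\Zl[\tG(\Af)]$-modules. Let $\cS:\widetilde{\TT}\to\TT$ classify the determinants $\cD_v\cD_{v^c}^\perp$. Lemma~\ref{local}(iii) and (iv) give
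\begin{equation}\label{satake}
(tf)(g)=\cS(t)f(g)\qquad\text{for }t\in\widetilde{\TT},\ f\in\Ind_{P(\Af)}^{\tG(\Af)}C_G .
\end{equation}

Let $K=\prod_vK_v$ be an open subgroup of $K(\ell^4)$. Choose a positive integer $b$ divisible by $\ell^4$ with $K(b)\subset K$. Let $\tK$ be the group of elements of $\tG(\widehat{\cO}_{F^+})$ that are congruent modulo $b$ to an element of $K\ltimes U(\widehat{\cO}_{F^+})$. Then
\[
\tK\cap P(\Af)=K\ltimes U(\widehat{\cO}_{F^+}).
\]
The group $\tK$ is neat: $g\in\tK_\ell$ satisfies $(g-1)^2\equiv0\bmod\ell^4$, so its eigenvalues are $1$ modulo $\ell^2$. Let $\cH$ be the tensor product, over the places $\vb$ below $\cV$, of the Hecke algebras $\Zl[\tK_{\vb}\backslash\tG(F^+_{\vb})/\tK_{\vb}]$. The ring $\widetilde{\TT}$ acts on $\tK$-invariants through the centre of $\cH$.

We need one more element of $\cH$. Let $\vb\mid b$ be a place below $\cV$, of residue characteristic $p$. Put $u_{\vb}=\diag(p1_n,p^{-1}1_n)$, which is central in $G(F^+_{\vb})$, and put $\sU_{\vb}=[\tK_{\vb}u_{\vb}\tK_{\vb}]$ and $U_0=U(\cO_{F^+_{\vb}})$. Every element of $\tK_{\vb}$ is the product of an element of $U_0$ and a block lower triangular element $k$, and $u_{\vb}^{-1}ku_{\vb}\in\tK_{\vb}$. Hence $\tK_{\vb}u_{\vb}\tK_{\vb}=U_0u_{\vb}\tK_{\vb}$, and for every $\tK_{\vb}$-fixed vector $y$ in a smooth representation,
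\begin{equation}\label{Uformula}
\sU_{\vb}^a\,y=\sum_{x\in U_0/u_{\vb}^aU_0u_{\vb}^{-a}}xu_{\vb}^ay=u_{\vb}^a\sum_{x\in u_{\vb}^{-a}U_0u_{\vb}^a/U_0}xy .
\end{equation}
Let $u$ and $\sU$ be the products of the $u_{\vb}$ and of the $\sU_{\vb}$ over these finitely many places.

\begin{Lemma}\label{siegel}
Let $t\in\widetilde{\TT}$ and $a\geq0$. If $t\sU^a$ kills $H^*(\partial\tX_{\tK})$, then $\cS(t)$ kills $H_!^*(X_K)$.
\end{Lemma}

\begin{proof}
Put $Y=Y^P_{\tK}$. By \eqref{stratum}, $(\Ind C_G)^{\tK}$ is an $\cH$-stable subcomplex of $C_c^\bullet(Y,\Lambda)$. The inclusion $G\subset P$ induces a map $s:X_K\to Y$, and on this subcomplex $s^*$ is evaluation at $1$.

Let $y\in C_G^K$ be a cocycle. Define a cocycle $f\in(\Ind C_G)^{\tK}$, supported on $P(\Af)\tK$, by $f(qk)=qy$. As $f$ has compact support and $Y$ is open in $\partial\tX_{\tK}$, the class of $f$ in $H^*(Y)$ is restricted from $H^*(\partial\tX_{\tK})$. It is therefore killed by $t\sU^a$. On the other hand, \eqref{satake} and \eqref{Uformula} give
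\[
s^*(t\sU^af)=(t\sU^af)(1)=\kappa\,u^a\,\cS(t)y,
\]
where the integer $\kappa$ is a number of cosets, prime to $\ell$. Since $\kappa u^a$ acts invertibly on $H^*(X_K)$, the class of $\cS(t)y$ in $H^*(X_K)$ is zero.
\end{proof}

\subsection{Automorphic Galois representations}
We quote three global theorems. The first combines Shin's base change \cite{Shi14} with local-global compatibility in the conjugate self-dual case.

\begin{Th}[\cite{ACC23}, \S2.3]\label{selfdual}
For every cohomological cuspidal automorphic representation $\tpi$ of $\tG$ there is a continuous representation $r(\tpi):G_F\to\GL_{2n}(\Qlb)$ such that
\[
\operatorname{WD}(r(\tpi)|_{G_{F_v}})^{F\text{-}\mathrm{ss}}\cong\rec^T(\tpi_{\vb}\circ\iota_v^{-1})\qquad\text{for all }v\in\cV .
\]
\end{Th}

\begin{Th}[\cite{Sch15}, Theorem IV.3.1]\label{congruences}
Let $K'\subset\tG(\mathbf{A}^{\infty,\ell})$ be a compact open subgroup that is sufficiently small at some odd prime different from $\ell$. There is a finite set $\Pi$ of cohomological cuspidal automorphic representations of $\tG$ with the following property. Any element of $\Zl[K'\backslash\tG(\mathbf{A}^{\infty,\ell})/K']$ that kills $(\tpi^{\infty,\ell})^{K'}$ for all $\tpi\in\Pi$ also kills $\varinjlim_{K'_\ell}H_c^*(\tX_{K'K'_\ell})$.
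\end{Th}

Scholze gives this full prime-to-$\ell$ Hecke algebra the weakest topology for which it acts continuously on all spaces of holomorphic cusp forms of tame level $K'$ and scalar weight divisible by a fixed $k$. He proves that the annihilator of the displayed limit is open. It therefore contains the annihilator of finitely many of these spaces. For large $k$ the forms in them generate cohomological cuspidal representations (\cite{Sch15}, \S V.1; \cite{HLTT16}, Lemma 5.11), which gives the statement above.

\begin{Th}[\cite{Sch15}, Theorem V.4.1 and Remark V.4.6]\label{scholze}
Let $\Sigma$ be the set of places of $F$ above a finite set of primes that contains $\ell$ and the primes ramified in $F$. Let $K\subset G(\Af)$ be neat, with $K_v=\GL_n(\cO_{F_v})$ for $v\notin\Sigma$. Let $T^\Sigma$ be the image in $\End(H^i(X_K))$ of the spherical Hecke algebra away from $\Sigma$. There are an ideal $J\subset T^\Sigma$ of bounded nilpotence degree and a continuous determinant $D:G_{F,\Sigma}\to T^\Sigma/J$ with $D|_{W_v}=\cD_v$ for $v\notin\Sigma$.
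\end{Th}

We have renormalised Scholze's determinant to match $\rec^T$. For $v\notin\Sigma$, the determinant $\cD_v$ is unramified, and the characteristic polynomial of Frobenius is the usual Hecke polynomial. In particular, the coefficients of $\cD_v$ generate the spherical Hecke algebra at $v$.

We return to the groups $K$ and $\tK$ of \S\ref{sec-unitary}, and put $N_1=2\dim\tX+2$. For an automorphic representation $\tpi$, let $V_{\tpi}$ be the finite-dimensional $\cH$-module $\bigotimes'_{\vb}\tpi_{\vb}^{\tK_{\vb}}$, where $\vb$ runs over the places below $\cV$.

\begin{Cor}\label{congboundary}
There is a finite set $\Pi$ of cohomological cuspidal automorphic representations of $\tG$ such that the annihilator $\fc\subset\cH$ of $\bigoplus_{\tpi\in\Pi}V_{\tpi}$ satisfies $\fc^{N_1}H^*(\partial\tX_{\tK})=0$.
\end{Cor}

\begin{proof}
Choose an odd prime different from $\ell$ that is inert in every imaginary quadratic subfield of $F$; no place of $\cV$ lies above it. Shrink $\tK^\ell$ at that prime to a normal subgroup $K'$ to which Theorem~\ref{congruences} applies. Enlarge the resulting set $\Pi$ so that it is stable under contragredients. By \eqref{HS}, $\fc^{\dim\tX+1}$ kills $H_c^*(\tX_{\tK})$. The ideal $\fc$ is stable under $[\tK g\tK]\mapsto[\tK g^{-1}\tK]$, so by Poincar\'e duality the same power kills $H^*(\tX_{\tK})$. Now use the long exact sequence of the boundary.
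\end{proof}

\begin{Prop}\label{unitary}
Let $K=\prod_vK_v$ be an open subgroup of $K(\ell^4)$. There are an ideal $\fb\subset\TT$ of finite index with $\fb^{N_1}H_!^*(X_K)=0$, and a continuous $2n$-dimensional determinant $\tD:G_F\to\TT/\fb$, such that for every $v\in\cV$:
\begin{enumerate}
\item $\tD|_{W_v}=\cD_v\cD_{v^c}^\perp$;
\item if $K_v=\GL_n(\cO_{F_v})$, then $\tD$ has rank $\leq n$ on $I_v$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take $\Pi$ as in Corollary~\ref{congboundary}. Let $\Pi'$ consist of the $\tpi\in\Pi$ for which $\sU$ is not nilpotent on $V_{\tpi}$, and choose $a$ so that $\sU^a$ kills the remaining $V_{\tpi}$. The ring $\widetilde{\TT}$ acts on each $\tpi$ by scalars. Let $\widetilde{A}$ and $\widetilde{\fb}$ be the image and the kernel of $\widetilde{\TT}\to\prod_{\Pi'}\Qlb$. Then $\widetilde{\fb}\,\sU^a$ maps into $\fc$, so $\widetilde{\fb}^{N_1}\sU^{aN_1}$ kills $H^*(\partial\tX_{\tK})$. By Lemma~\ref{siegel}, $\cS(\widetilde{\fb})^{N_1}$ kills $H_!^*(X_K)$. Let $\fb$ be generated by $\cS(\widetilde{\fb})$ and the annihilator of $H_!^*(X_K)$.

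Consider the determinant $(\det r(\tpi))_{\tpi\in\Pi'}$ of $G_F$. By Theorem~\ref{selfdual}, its restriction to $W_v$, for $v\in\cV$, is the image of the universal determinant over $R_{2n}(W_v)$. So $\widetilde{A}$ is generated by the coefficients of these restrictions. It is thus a $\Zl$-submodule of $\prod_{\Pi'}\cO_E$ for some finite extension $E/\Q_\ell$, and hence closed. By density, the determinant takes values in $\widetilde{A}$. Let $\tD$ be its image under $\cS:\widetilde{A}\to\TT/\fb$. Then (i) holds by the definition of $\cS$.

For (ii) it suffices to show that $\dim r(\tpi)^{I_v}\geq n$ for $\tpi\in\Pi'$. If $v\nmid b$, then $\tpi_{\vb}$ is unramified, and so is $r(\tpi)$ at $v$. If $v\mid b$, some $y\in\tpi_{\vb}^{\tK_{\vb}}$ is killed by no power of $\sU_{\vb}$. By \eqref{Uformula}, the averages of $y$ over arbitrarily large compact subgroups of $U(F^+_{\vb})$ are non-zero. So $y$ has non-zero image in $J_P(\tpi_{\vb})$. This image is fixed by $\iota_v(K_v)=1\times\GL_n(\cO_{F_v})$, and Lemma~\ref{segments} and Theorem~\ref{selfdual} give the bound.
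\end{proof}

\section{Local-global compatibility at $p\neq\ell$}

We restate the theorem in terms of $\TT$-modules, prove it for interior cohomology, and then treat the boundary.

\subsection{Formulation}

\begin{Def}
A finite $\TT$-algebra $A$, meaning one of finite cardinality, is \emph{of Galois type} if there is a continuous determinant $D:G_{F,\Sbad}\to A$ with $D|_{W_v}=\cD_v$ for all $v\notin\Sa$. An ideal $\fa\subset\TT$ is of Galois type if $\TT/\fa$ is. A $\TT$-module is \emph{$N$-Galois} if each of its elements is killed by $\fa^N$ for some ideal $\fa$ of Galois type.
\end{Def}

A finite product of algebras of Galois type is of Galois type. So is a $\TT$-subalgebra of one, since by density it contains all the coefficients of $D$. Hence ideals of Galois type are stable under finite intersections. It follows that $N$-Galois modules are stable under subquotients, direct sums and direct limits. They are also stable under continuous cohomology of profinite groups acting smoothly, because a continuous cochain takes finitely many values. A finite $N$-Galois module is killed by $\fa^N$ for a single $\fa$, so an extension of finite $N$-Galois and $N'$-Galois modules is $(N+N')$-Galois. We say that the modules in a family are \emph{controlled} if they are $N$-Galois for a bounded $N$.

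\begin{Th}\label{modules}
The $\TT$-modules $H^*(X_{K(\fn)})$ and $H_c^*(X_{K(\fn)})$ are controlled, for all $m$ and all ideals $\fn$ divisible by $\ell^4$ whose prime factors lie in $\Sbad$.
\end{Th}

\begin{proof}[Proof that Theorem~\ref{modules} implies Theorem~\ref{main}]
After conjugating at $\Sbad$, we may assume that $K\subset\GL_n(\widehat{\cO}_F)$. Then $K$ contains some $K(\fn)$ as above, as a normal subgroup. By \eqref{HS}, $H^*(X_K)$ and $H_c^*(X_K)$ are controlled. So both are killed by $\fa^N$, with $\fa$ of Galois type and $N$ bounded.

Put $I=\fa\mathbf{T}$ and push the determinant forward along $\TT/\fa\to\mathbf{T}/I$. If a complex has cohomology only in degrees $0,\dots,d$, then any composite of $d+1$ endomorphisms that vanish on cohomology is zero in the derived category, by induction on $d$ using truncation triangles. Thus $I^{N(\dim X_K+1)}=0$ when $\mathbf{T}$ acts faithfully on $H^*$, $R\Gamma$ or $R\Gamma_c$. The remaining ring $\mathbf{T}$ is a quotient of the one attached to $R\Gamma$.
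\end{proof}

By Chebotarev's theorem, $D$ agrees with Scholze's determinant once we add his nilpotent ideal to $I$. The versions localised at a maximal ideal follow by passing to a direct factor of $\mathbf{T}$. This recovers both formulations in \cite{Hev26}.

\subsection{The proof}
Put $K=K(\fn)$, with $\fn$ as in Theorem~\ref{modules}.

\subsubsection{Interior cohomology}

\begin{Prop}\label{interior}
For $n\geq2$, the modules $H=H^i_!(X_K)$ are controlled.
\end{Prop}

\begin{proof}
Let $T$ be the image of $\TT$ in $\End(H)$. Let $\Sigma$ be the set of places above the primes that ramify in $F$ or lie below $\Sbad$. Theorem~\ref{scholze} gives an ideal $J\subset T$ with $J^{N_0}=0$, for a bounded $N_0$, and a continuous determinant
\[
D:G_{F,\Sigma}\to T/J\qquad\text{with }D|_{W_w}=\cD_w\text{ for }w\notin\Sigma .
\]
By hypotheses (ii) and (iii) of Theorem~\ref{main}, $\Sigma\setminus\Sa$ is a conjugation-stable subset of $\cV$. Write it as a disjoint union $R\sqcup R^c$. We will find an ideal $J_R\supset J$ with $J_R^{N_0+N_1}=0$ such that, modulo $J_R$ and for every $v\in R$,
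\begin{equation}\label{goal}
D|_{W_v}=\cD_v,\quad\text{and $D$ is unramified at $v$ if }v\notin\Sbad .
\end{equation}
The same argument applies to $R^c$. Then $T/(J_R+J_{R^c})$ is of Galois type, and $H$ is $2(N_0+N_1)$-Galois.

\smallskip
\emph{The character.} Let $v\in R$ have residue characteristic $p$. The determinants $D$ and $D^\perp$ factor through a finite quotient of $G_F$. Together with Lemma~\ref{local}(i), this gives an open subgroup $I_v'\subset I_v$ whose elements act as $1$ in each of
\[
D,\qquad D^\perp,\qquad\cD_v,\qquad\cD_{v^c}^\perp ,
\]
all viewed over $T/J$. The cyclotomic $\mathbf{Z}_p$-extension of $F_v$ has infinite inertia group. So there are a character $\psi_v$ of $G_{F_v}$ of $p$-power order and an element $\tau_v\in I_v'$ with $\zeta_v=\psi_v(\tau_v)\neq1$. By the Grunwald--Wang theorem (\cite{AT61}, Chapter X, Theorem 5), there is a character $\chi:G_F\to\Qlb^\times$ of finite order such that
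\[
\chi(g)=1\quad\text{and}\quad\chi(cg^{-1}c)=\psi_v(g)\qquad\text{for all }v\in R,\ g\in W_v .
\]
These local characters have order prime to $\ell$, so we may replace $\chi$ by its prime-to-$\ell$ part. Put $\cO=\Zl[\chi]$, and write a subscript $\cO$ for $\otimes_{\Zl}\cO$. Each $1-\zeta_v$ divides $p$, so it is a unit in $\cO$.

\smallskip
\emph{The twist.} Put $K'=\prod_w\ker(\chi\circ\det|_{K_w})$. Then $K'_v=K_v$ for $v\in R$. The index of $K'$ in $K$ is prime to $\ell$, so pullback embeds $H$ in $H^i_!(X_{K'})$ as a $\TT$-module. Since $F$ is totally complex, the function $\chi\circ\det$ on $G(\Af)$ is trivial on $G(F^+)$. Multiplication by it is an equivariant isomorphism
\[
(C_G)_\cO\otimes(\chi\circ\det)\xrightarrow{\ \sim\ }(C_G)_\cO ,
\]
and likewise for cochains with arbitrary support. It induces an automorphism of the $\cO$-module $H^i_!(X_{K'})_\cO$. Composing with pullback gives an injection $j:H_\cO\to H^i_!(X_{K'})_\cO$. By Lemma~\ref{local}(ii),
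\[
t\cdot j(x)=j(\tw(t)x)\qquad(t\in\TT),
\]
where $\tw:\TT\to T_\cO$ classifies the determinants $\cD_w\otimes\chi$.

Take $\fb$ and $\tD$ from Proposition~\ref{unitary} at level $K'$. As $T_\cO$ acts faithfully on $H_\cO$, we get $\tw(\fb)^{N_1}=0$. Define
\[
A=T_\cO/(J,\tw(\fb)),\qquad J_R=\ker(T\to A).
\]
Then $J_R^{N_0+N_1}=0$. Since $T/J_R\subset A$, it suffices to prove \eqref{goal} over $A$.

\smallskip
\emph{The splitting.} Push $\tD$ forward along $\tw:\TT/\fb\to A$. By Proposition~\ref{unitary}(i),
\begin{equation}\label{twisted}
\tD|_{W_w}=(\cD_w\otimes\chi)(\cD_{w^c}\otimes\chi)^\perp\qquad\text{for all }w\in\cV .
\end{equation}
Put $D_1=D\otimes\chi$ and $D_2=D_1^\perp$. For $w\in\cV\setminus\Sigma$ the right side of \eqref{twisted} is $(D_1D_2)|_{W_w}$, so $\tD=D_1D_2$ by density. For $v\in R$, equation \eqref{twisted} now reads
\[
(D_1D_2)|_{W_v}=E_1E_2,\qquad\text{where }E_1=\cD_v,\quad E_2=\cD_{v^c}^\perp\otimes\psi_v .
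\]
By construction, $\tau_v$ acts as $1$ in $D_1$ and $E_1$, and as $\zeta_v$ in $D_2$ and $E_2$. Lemma~\ref{key}(i), applied to $I_v\subset W_v\subset G_F$, gives
\[
D|_{W_v}=D_1|_{W_v}=\cD_v .
\]
If $v\notin\Sbad$, then $K'_v=\GL_n(\cO_{F_v})$, so $D_1D_2$ has rank $\leq n$ on $I_v$ by Proposition~\ref{unitary}(ii). By Lemma~\ref{key}(ii), $D_1$ is unramified at $v$, and hence so is $D=D_1\otimes\chi^{-1}$. This proves \eqref{goal}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{modules}}
We use induction on $n$. For $n=1$, the space $X_K$ is a compact abelian Lie group whose component group is the ray class group $\operatorname{Cl}_\fn$. The finite ideles act by translations, so $\TT$ acts on cohomology through $\Lambda[\operatorname{Cl}_\fn]$. This algebra is of Galois type by class field theory.

Let $n\geq2$, and let $Q$ be a proper standard parabolic subgroup of type $(n_1,\dots,n_k)$, with Levi factor $M$. For $a\geq0$, the space $X^M_{K_M(\fn\ell^a)}$ is the product of the spaces $X_i$ of level $\fn\ell^a$ for the groups $\GL_{n_i}$. By induction, $H_c^*(X_i)$ is killed by a bounded power of an ideal $\fa_i\subset\TT_{n_i}$ of Galois type. The Leray spectral sequence for the projection with fibre $X_i$ shows that a bounded power of $\fa_i$ kills $H_c^*(\prod_jX_j)$. Hence so does a bounded power of the kernel of
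\[
\TT\longrightarrow\TT_M\longrightarrow\bigotimes_i\TT_{n_i}/\fa_i .
\]
The target is a $\TT$-algebra of Galois type. Indeed, if $D_i$ is the determinant over $\TT_{n_i}/\fa_i$, then $\prod_iD_i\otimes\epsilon^{-(n_{i+1}+\dots+n_k)}$ restricts to \eqref{levi} at every $v\notin\Sa$. So the modules $H_c^*(X^M_{K_M(\fn\ell^a)})$ are controlled. By Lemma~\ref{boundary}, so is $H_c^*(Y_K^Q)$.

There are $2^{n-1}-1$ strata, so the excision sequences show that $H^*(\partial X_K)$ is controlled. We conclude by Proposition~\ref{interior} and the exact sequences
\[
H^{i-1}(\partial X_K)\to H_c^i(X_K)\to H^i_!(X_K)\to0,
\]
\[
0\to H_!^i(X_K)\to H^i(X_K)\to H^i(\partial X_K).
\]
This proves Theorem~\ref{modules}, and with it Theorem~\ref{main}. \qed

\end{document}
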